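\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\prox}{\mathbf{prox}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Asynchronous Consensus Optimization and Monotone Inclusions without Independence Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asynchronous algorithm for monotone inclusions, a class that contains convex composite consensus optimization and fixed-point problems for nonexpansive maps. Agents update in any order, at varying speeds, using whatever outdated values they hold. They use fixed local step sizes and need no waiting, timestamps, common clock or random activation. Each agent takes a forward-backward step from a power-law average of its own past, stored in $O(\log t)$ vectors.

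For every bound on the ratio of the longest to the shortest update interval, the residual of the last iterate decays like $t^{-\alpha}$ for some $\alpha>0$. When the intervals are nearly equal, every $\alpha<1$ is attained, whereas even synchronous methods cannot exceed $\alpha=1$. Delays may be bounded and adversarial, or unbounded and dependent on the agents and the past.

We also prove that every linear time-invariant method with finite memory fails on a contraction shared by two agents, and that asynchronous PG-EXTRA can diverge in mean once its independence assumption is dropped.
\end{abstract}

\section{Introduction and Related Work}

Consider $n$ agents on a connected network that want to solve
\begin{equation}\label{consensus}
\min_{x\in\RR^p}\ \sum_{i=1}^n s_i(x)+r_i(x),
\end{equation}
where agent $i$ alone knows the smooth convex function $s_i$ and the closed convex function $r_i$. The optimality conditions of \eqref{consensus} are an instance of the monotone inclusion
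\begin{equation}\label{inclusion}
0\in A_iz_i+F_i(z_1,\dots,z_n),\qquad i=1,\dots,n,
\end{equation}
in which agent $i$ owns the block $z_i$. Other instances are monotone games and, with $A_i=0$ and $F=I-\cT$, the fixed-point problem for a nonexpansive map $\cT$.

Wu, Yuan, Ling, Yin and Sayed \cite{WYLYS} solve \eqref{consensus} asynchronously by applying the ARock framework \cite{ARock} to the operator behind PG-EXTRA \cite{PGEXTRA}. Both \cite{WYLYS} and \cite{ARock} assume that the next active agent is random and independent of the delays. The authors of \cite{WYLYS} point out that their proof depends on this assumption and that practice may violate it. Indeed, it fails whenever an agent sees its own variables at once and its neighbors see them later.

This leaves two questions. Can the assumption be removed from the analysis? If not, can a different local recursion solve every problem \eqref{inclusion} from outdated values, in an arbitrary update order, with fixed step sizes? We show that the answers are no and yes.

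The intuition is as follows. A nonexpansive map can have modes that rotate at an arbitrarily small frequency $\omega$. A relaxed fixed-point step damps them at order $\omega^2$. Delays that differ between readers perturb the damping at order $\omega$, with either sign, so no fixed relaxation is safe. A power-law memory damps them at order $\omega^\alpha$, which dominates $\omega$.

\subsection{Relationship to certain synchronous algorithms}

Our algorithm is a mean value iteration in the spirit of Mann \cite{Mann}. As in Halpern's method \cite{Halpern}, the starting point keeps a slowly vanishing weight. Halpern's method has residual $O(1/k)$, and this order is optimal \cite{ParkRyu}. Anchors at geometrically spaced scales also appear in recursive regularization \cite{AllenZhu}. Our weights are a sum-of-exponentials version of a fractional derivative \cite{Jiang}, and the enlarged stability sector of linear fractional systems is classical \cite{Matignon}.

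The proof borrows two ideas. Distances between Mann iterates can be bounded by transporting one averaging distribution to another \cite{BravoCominetti,ContrerasCominetti}. H\"older estimates for elliptic equations can be obtained by comparing increments with a strictly concave modulus \cite{IshiiLions}. Here the concavity makes the transport a strict contraction, and the slack absorbs delays and unequal speeds.

\subsection{Related asynchronous algorithms under different settings}

The classical deterministic theory of asynchronous fixed-point iterations concerns maps that contract, or do not expand, a maximum norm \cite{BT,TBT}. Primal-dual operators generally lack this property. For Euclidean nonexpansive maps, the refinements of ARock in \cite{HannahYin,FJ} keep the independence assumption. It has been removed for coordinate descent on an objective function \cite{SHY}. In shared memory it can be sidestepped by drawing the index after the read \cite{ASAGA}, which is impossible when each block belongs to one agent.

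For cyclic updates of a nonexpansive map, Chow, Wu and Yin \cite{CWY} use diminishing steps, or a fixed step under quasi-strong monotonicity. Song and Diakonikolas \cite{CODER} obtain a fixed step by extrapolation within an ordered cycle. Nguyen-Trung and Tran-Dinh \cite{NT} obtain accelerated rates for cocoercive operators when the operator, or each of its summands, is evaluated at a past iterate of one common sequence. Projective splitting \cite{CE} allows bounded deterministic delays but forms global inner products in each iteration.

For consensus problems, exact convergence under delays is known for smooth objectives \cite{Tian} and under strong convexity \cite{Latafat,Even}. Asynchronous Prox-DGD \cite{WLMJ} has delay-free steps but solves a penalized problem. Finally, a synchronizer \cite{Awerbuch} can run any synchronous method by numbering the messages and waiting for every neighbor in every round. That waiting is what \cite{WYLYS} set out to avoid, and we exclude it too. Table~\ref{tab} compares the general-purpose methods.

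\begin{table}[h]
\centering\footnotesize
\caption{Block and delayed methods for general operator problems}\label{tab}
\begin{tabular}{|l|l|l|l|}\hline
Method & Operator & Timing & Residual\\\hline
Partial asynchrony \cite{TBT} & max-norm nonexpansive & arbitrary, bounded & ---\\\hline
ARock \cite{ARock,WYLYS} & nonexpansive & random, independent of delays & $O(k^{-1/2})$, best iterate\\\hline
Cyclic update \cite{CWY} & nonexpansive & cyclic, no delays & $o(k^{-1/4})$, best iterate\\\hline
Delayed oracle \cite{NT} & cocoercive & reads of a common sequence & $O(k^{-1})$, last iterate\\\hline
Projective splitting \cite{CE} & monotone & bounded, with a coordinator & ---\\\hline
Algorithm~\ref{alg} & monotone & arbitrary order, link-dependent delays & $O(t^{-\alpha})$, last iterate\\\hline
\end{tabular}
\end{table}

\subsection{Contributions}

Theorem~\ref{main} is the main result. It proves convergence of Algorithm~\ref{alg}, with a polynomial last-iterate rate, for every problem \eqref{inclusion} with $A_i$ maximal monotone and $F$ monotone and Lipschitz. It covers every partially asynchronous schedule in the sense of \cite{BT}, as well as unbounded delays with a conditional tail bound. To our knowledge, no earlier method does this without a coordinator, waiting or timestamps. With equal update intervals, the rate is optimal up to logarithms (Corollary~\ref{opt}). Corollary~\ref{cons} treats problem \eqref{consensus}.

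Theorem~\ref{finite} shows that no fixed finite-dimensional linear filter can replace the long memory. Theorem~\ref{extra} shows that the independence assumption cannot be dropped for the algorithm of \cite{WYLYS}, even on a path.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm. Given step sizes $\eta_i>0$, let
\[
|z|_\eta^2:=\sum_i|z_i|^2/\eta_i,\qquad \|z\|:=(\EE|z|_\eta^2)^{1/2},\qquad \eta g:=(\eta_1g_1,\dots,\eta_ng_n).
\]
Inner products in Section~\ref{analysis} are those of $\|\cdot\|$ unless stated otherwise, and distances to sets use $|\cdot|_\eta$. The resolvent $J_i:=(I+\eta_iA_i)^{-1}$ is nonexpansive \cite{BC}.

\section{Algorithm Development}

\subsection{Problem formulation}

Each block $z_i$ lies in a finite-dimensional Euclidean space, and $A:=A_1\times\dots\times A_n$.

\begin{assumption}\label{as1}
Each $A_i$ is maximal monotone, $F$ is monotone, and $|F_i(z)-F_i(z')|\le\sum_jL_{ij}|z_j-z_j'|$ for all $z,z'$. The solution set $\cZ^*$ of \eqref{inclusion} is nonempty.
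\end{assumption}

Then $A+F$ is maximal monotone, so its graph is closed and $\cZ^*$ is closed and convex \cite{BC}. Let $\bar L_i:=\sum_j\max\{L_{ij},L_{ji}\}$.

For problem \eqref{consensus} we use the formulation of \cite{WYLYS}. Give each edge $e=(i,j)$, $i<j$, a weight $v_e>0$ and a dual variable $y^e$ owned by agent $i$. Let $V$ be the matrix with $v_{ei}=v_e$, $v_{ej}=-v_e$ and zeros elsewhere. Stack the local copies $x^i$ and the $y^e$ as the rows of $X$ and $Y$, and put $\mathbf s(X)=\sum_is_i(x^i)$ and $\mathbf r(X)=\sum_ir_i(x^i)$. The optimality conditions are \eqref{inclusion} with
\begin{equation}\label{kkt}
A(X,Y)=(\partial\mathbf r(X),0),\qquad F(X,Y)=(\nabla\mathbf s(X)+V^\top Y,\,-VX).
\end{equation}
The block $z_i$ consists of $x^i$ and the $y^e$ that agent $i$ owns. If $\nabla s_i$ is $L_i$-Lipschitz, we may take $L_{ii}=L_i+\sum_{e\ni i}v_e$, and $L_{ij}=v_e$ when $e$ joins $i$ and $j$. Hence $\bar L_i=L_i+2\sum_{e\ni i}v_e$ is known locally.

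\subsection{Asynchronous model}

Agent $i$ updates at times $0<t_{i,1}<t_{i,2}<\cdots$, which it need not know. Its block $z_i(t)$ is right-continuous, constant between updates, and equal to the deterministic starting value $z_i^0$ for all $t<t_{i,1}$.

\begin{assumption}\label{as2}
For some $\rho\ge1$, we always have $t_{i,1}\le\rho$ and $1\le t_{i,m+1}-t_{i,m}\le\rho$.
\end{assumption}

The lower bound only fixes the unit of time. The update times are otherwise arbitrary and may depend on the iterates.

In an update, agent $i$ uses $F_i(\hat z)$, where each $\hat z_j$ is some earlier value of $z_j$. Let $\hat z^i(t)$ be the argument used in its last update up to time $t$, and write
\[
\hat z^i_j(t)=z_j(t-d_{ij}(t)),\qquad d_{ij}(t)\ge0 .
\]
Set $d_{ij}(t)=0$ for $t<t_{i,1}$. Let $(\cF_t)$ be a filtration to which the iterates are adapted.

\begin{assumption}\label{as3}
There are numbers $1=P_0\ge P_1\ge\cdots$ with $\tau:=\sum_{m\ge0}\sqrt{P_m}<\infty$ such that
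\[
\Pr\big(d_{ij}(t)>m\mid\cF_{t-m}\big)\le P_m
\]
for all pairs with $L_{ij}>0$, all $t$, and all integers $0\le m\le t$.
\end{assumption}

If all $d_{ij}(t)$ are at most an integer $\tau$, then Assumption~\ref{as3} holds for each realization separately, and no probability is involved. The partially asynchronous model of \cite{BT} is of this kind. Cyclic updating has $\rho=1$.

An agent whose computations take very irregular times can update on a local timer and reuse its latest value of $F_i$. Then $\rho$ measures only the inaccuracy of the timers, and slow computations count as delays. For example, suppose that an agent never replaces a value by an older one. Suppose also that, given $\cF_s$, with probability at least $q$ its iterate at time $s+B$ uses a value of $z_j$ from time $s$ or later, where $B$ is an integer. Then one can take $P_m=(1-q)^{\lfloor m/B\rfloor}$, so $\tau\le2B/q$. This allows random packet losses, and $\tau$ involves no maximum over the realized delays in the network.

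\subsection{Asynchronous algorithm}

Choose $\alpha\in(0,1)$ and $\theta>0$. For $l=0,1,2,\dots$ define
\[
\lambda_l:=2^{-l},\qquad w_l:=(1-2^{-\alpha})2^{-\alpha l},\qquad\text{so that }\textstyle\sum_lw_l=1.
\]
Each agent keeps moving averages $b_{i,l}$ of its own block, with time constants proportional to $2^l$.

\begin{algorithm}[h]
\KwIn{starting blocks $z_i^0$; set $z_i=z_i^0$ and $b_{i,l}=z_i^0$ for all $l$.}
\While{agent $i$ performs its own $m$-th update}{
$b_{i,l}\leftarrow b_{i,l}+(1-e^{-\theta\lambda_l})(z_i-b_{i,l})$ for all $l$ with $2^l\le m^2$\;
$z_i\leftarrow J_i\big(\sum_{l\ge0}w_lb_{i,l}-\eta_iF_i(\hat z)\big)$, using the values $\hat z$ it has\;
send $z_i$ to its neighbors\;}
\caption{Asynchronous forward-backward method with power-law memory}\label{alg}
\end{algorithm}

Averages with $2^l>m^2$ still equal $z_i^0$, so at most $1+2\log_2m$ of them are stored. An update needs one resolvent and at most one evaluation of $F_i$. For \eqref{kkt}, write $\bar x^i$ and $\bar y^e$ for the components of $\sum_lw_lb_{i,l}$. The second line becomes
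\[
x^i\leftarrow\prox_{\eta_ir_i}\Big(\bar x^i-\eta_i\nabla s_i(\hat x^i)-\eta_i\sum_{e\ni i}v_{ei}\hat y^e\Big),\qquad
y^e\leftarrow\bar y^e+\eta_iv_e(\hat x^i-\hat x^j).
\]

Put $\gamma:=(1-\alpha)/2$ and $\beta:=(1+\alpha)/2$. Thus $\gamma=1-\beta=\beta-\alpha$.

\begin{assumption}\label{as4}
With $c=10^{-5}$, the parameters satisfy
\[
\alpha\rho(\rho-1)\le c\gamma^3,\qquad\theta\rho^2\le c\gamma^2,\qquad\eta_i\bar L_i\tau\le c\gamma^3\quad\text{for all }i.
\]
\end{assumption}

Only the first condition restricts $\alpha$. For every $\rho$ it holds with $\alpha=c/(64\rho^2)$. For every $\alpha<1$ it holds when $\rho\le1+c\gamma^3/2$. We have not tried to optimize the constants.

\section{Convergence Analysis}\label{analysis}

Assumptions \ref{as1}--\ref{as4} are in force throughout this section.

\subsection{Preliminaries}

\emph{Until Theorem~\ref{main}, all times are multiplied by $\theta$.} Update intervals then lie in $[\theta,\rho\theta]$, and every agent has updated by time $\rho\theta\le1$.

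We use three properties of the norm.
\begin{itemize}
\item[(N1)] If $|u_i|\le\int|u'_i(s)|\,\mu(ds)$ for all $i$, with $\mu$ deterministic, then $\|u\|\le\int\|u'(s)\|\,\mu(ds)$. This is Minkowski's inequality.
\item[(N2)] If $g\in(A+F)z$ and $g'\in(A+F)z'$, then $\|z-z'\|\le\|(z+\eta g)-(z'+\eta g')\|$. This follows from monotonicity.
\item[(N3)] Let $\Lambda:=\max_i\eta_i\bar L_i$. If $\nu_j\ge0$ and $(\EE|u_i|^2)^{1/2}\le\eta_i\sum_jL_{ij}\nu_j$ for all $i$, then $\|u\|^2\le\Lambda^2\sum_j\nu_j^2/\eta_j$.
\end{itemize}
For (N3), Cauchy--Schwarz gives $\EE|u_i|^2/\eta_i\le\Lambda\sum_jL_{ij}\nu_j^2$. Sum over $i$ and use $\sum_iL_{ij}\le\Lambda/\eta_j$.

\begin{lemma}\label{weights}
For every $H\ge1$,
\begin{align}
\sum_lw_l\min\{1,2^l/H\}^\beta&\le3H^{-\alpha}/\gamma,\label{W1}\\
\sum_lw_l(2^l/H)^\beta\min\{1,H/2^l\}&\le4\alpha H^{-\alpha}/\gamma,\label{W2}\\
\sum_{l:\,2^l\ge2H}w_l&\ge H^{-\alpha}/4.\label{W3}
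\end{align}
\end{lemma}
\begin{proof}
We have $w_l\le\alpha2^{-\alpha l}$, $\sum_{l\ge l_0}w_l=2^{-\alpha l_0}$, and $1-2^{-u}\ge u/2$ for $u\in[0,1]$. In both \eqref{W1} and \eqref{W2}, the terms with $2^l\le H$ sum to at most $\alpha H^{-\beta}\sum_{2^l\le H}2^{\gamma l}\le2\alpha H^{-\alpha}/\gamma$. The remaining terms of \eqref{W1} sum to at most $H^{-\alpha}$. Those of \eqref{W2} sum to at most $\alpha H^\gamma\sum_{2^l>H}2^{-\beta l}\le2\alpha H^{-\alpha}/\beta$, and $\beta\ge\gamma$. For \eqref{W3}, the first index in the sum has $2^l<4H$.
\end{proof}

Fix $z^*\in\cZ^*$, let $R:=|z^0-z^*|_\eta$, and fix a horizon $T>0$. Define
\[
\omega(t,s):=\Big(\frac{1+t-s}{1+t}\Big)^\beta,\qquad
D:=\sup_{0\le t\le T}\|z(t)-z^*\|,\qquad
K:=\sup_{0\le s<t\le T}\frac{\|z(t)-z(s)\|}{\omega(t,s)}.
\]
Both suprema are finite, because the number of updates before $T$ is bounded and each is a Lipschitz function of earlier values. Also $D\ge R$. Since $z(s)=z(0)$ for $s<0$,
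\begin{equation}\label{holder}
\|z(t)-z(s)\|\le K\min\{1,\omega(t,s)\}\qquad(0\le t\le T,\ s<t).
\end{equation}
The goal is to bound $D$ and $K$ independently of $T$.

\subsection{Estimates for the averages}

Let $\sigma_i(t)\in[1/\rho,1]$ equal $\theta$ divided by the length of the update interval of agent $i$ that contains $t$. For $t<t_{i,1}$ let $\sigma_i(t)=1$. Define averages in local time and in common time by
\[
a_{i,l}(t):=\int_{-\infty}^t\lambda_l\sigma_i(u)\,e^{-\lambda_l\int_u^t\sigma_i}z_i(u)\,du,\qquad
\bar a_{i,l}(t):=\int_{-\infty}^t\lambda_le^{-\lambda_l(t-u)}z_i(u)\,du.
\]
Both kernels have mass one, and $\dot a_{i,l}=\lambda_l\sigma_i(z_i-a_{i,l})$. Over one update interval, $z_i$ is constant and $\int\sigma_i=\theta$. At the update times, $a_{i,l}$ therefore follows the recursion for $b_{i,l}$ without the restriction $2^l\le m^2$.

Let $a_l$ and $\bar a_l$ collect all blocks, and put $\chi_l:=a_l-\bar a_l$. Let $a$, $\bar a$ and $\chi$ be the corresponding sums with weights $w_l$. Finally, set
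\[
\phi_l(t):=\min\{1,2^l/(1+t)\}^\beta,\qquad\delta:=2\rho(\rho-1).
\]

\begin{lemma}[Unequal speeds]\label{speeds}
For $0\le s\le t\le T$ and all $l$,
\begin{align}
\|z(t)-a_l(t)\|&\le2\rho^2K\phi_l(t),\label{lag}\\
\|\chi_l(t)\|&\le2\delta K\phi_l(t)\min\{1,\lambda_l(1+t)\},\label{chi1}\\
\|\chi_l(t)-\chi_l(s)\|&\le4\delta K\phi_l(s)\min\{1,\lambda_l(t-s)\}.\label{chi2}
\end{align}
\end{lemma}
\begin{proof}
Drop the index $l$. At lag $v=t-u$, the kernel of each $a_i$ is at most $\lambda e^{-\lambda v/\rho}$. This majorant has mass $\rho$ and, once normalized, mean $\rho/\lambda$. By (N1), \eqref{holder} and Jensen's inequality,
\[
\|z(t)-a(t)\|\le\rho K\min\Big\{1,\frac{1+\rho/\lambda}{1+t}\Big\}^\beta.
\]
Since $1+\rho/\lambda\le2\rho/\lambda$, this gives \eqref{lag}.

Next, $\chi(0)=0$ and $\dot\chi_i=\lambda(\sigma_i-1)(z_i-a_i)-\lambda\chi_i$, with $|\sigma_i-1|\le1-1/\rho$. Hence
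\[
\|\chi(t)\|\le\delta K\int_0^t\lambda e^{-\lambda(t-u)}\phi(u)\,du.
\]
If $\lambda(1+t)\le1$, the integral is at most $\lambda t$ and $\phi(t)=1$. Otherwise $\phi(u)\le\phi(t)(1+\lambda(t-u))$, so the integral is at most $2\phi(t)$. This proves \eqref{chi1}.

The differential equation now gives $\|\dot\chi(u)\|\le3\delta\lambda K\phi(u)$. As $\phi$ is nonincreasing, this bound and \eqref{chi1} give \eqref{chi2}.
\end{proof}

The next lemma rewrites the algorithm as an undelayed implicit step with a small error.

\begin{lemma}[Delays]\label{delays}
For $0\le t\le T$ there is $\varepsilon(t)$ with
\begin{equation}\label{eps}
\|\varepsilon(t)\|\le12c\gamma^2K(1+t)^{-\beta}
\end{equation}
such that every agent that has updated by time $t$ satisfies
\begin{equation}\label{implicit}
z_i(t)=J_i\big(a_i(t)+\varepsilon_i(t)-\eta_iF_i(z(t))\big).
\end{equation}
For the other agents, $z_i(t)=a_i(t)$ and $\varepsilon_i(t)=0$. In particular, for $t\ge\rho\theta$ there is $g(t)\in(A+F)z(t)$ with
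\begin{equation}\label{g}
z(t)+\eta g(t)=a(t)+\varepsilon(t).
\end{equation}
\end{lemma}
\begin{proof}
Let $t'\in(t-\rho\theta,t]$ be the last update time of agent $i$, and let $b_{i,l}$ be the values used then. Equation \eqref{implicit} holds with
\[
\varepsilon_i=\sum_lw_l\big(b_{i,l}-a_{i,l}(t')\big)+\sum_lw_l\big(a_{i,l}(t')-a_{i,l}(t)\big)+\eta_i\big(F_i(z(t))-F_i(\hat z^i(t))\big).
\]
We show that each of the three parts has norm at most $4c\gamma^2K(1+t)^{-\beta}$.

(i) \emph{Late start of the averages.} The last update that leaves $b_{i,l}$ frozen, if there is one, occurs by time $T_l:=\rho\theta2^{l/2}$. Until then, $b_{i,l}-a_{i,l}=z_i^0-a_{i,l}$. Afterwards this difference is multiplied by $e^{-\theta\lambda_l}$ at each update. Therefore
\[
|b_{i,l}-a_{i,l}(t')|\le e^{-\lambda_l(t-\rho\theta-T_l)/\rho}\,\lambda_l\int_0^{\min\{T_l,t\}}|z_i(u)-z_i^0|\,du.
\]
We have $e^{\lambda_l(\rho\theta+T_l)/\rho}\le e^{2\theta}\le2$ and
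$e^{-\lambda_lt/\rho}\le(1+\lambda_lt/\rho)^{-\beta}\le\rho2^{\beta l}(1+t)^{-\beta}$.
By (N1) and \eqref{holder}, the $l$-th difference has norm at most $2\theta\rho^22^{\alpha l/2}K(1+t)^{-\beta}$. Now use $\sum_lw_l2^{\alpha l/2}=1+2^{-\alpha/2}\le2$ and $\theta\rho^2\le c\gamma^2$.

(ii) \emph{Time since the last update.} The block $z_i$ is constant on $[t',t]$, so
\[
|a_{i,l}(t')-a_{i,l}(t)|\le(e^{\theta\lambda_l}-1)|a_{i,l}(t)-z_i(t)|\le2\theta\lambda_l|a_{i,l}(t)-z_i(t)|.
\]
By \eqref{lag} and $\lambda_l\phi_l(t)\le(1+t)^{-\beta}$, this part has norm at most $4\theta\rho^2K(1+t)^{-\beta}$.

(iii) \emph{Outdated values.} Let $N:=\lfloor t/\theta\rfloor$ and $\Delta^m:=z(t-m\theta)-z(t-m\theta-\theta)$. Each agent updates at most once in a half-open interval of length $\theta$. Hence
\[
|z_j(t)-\hat z_j^i(t)|\le\sum_{m=0}^N\mathbf 1\{d_{ij}(t)>m\theta\}\,|\Delta_j^m|.
\]
The increment $\Delta^m$ is $\cF_{t-m\theta}$-measurable. By Assumption~\ref{as3}, the $m$-th term has second moment at most $P_m\EE|\Delta_j^m|^2$. By the triangle inequality, (N3) and \eqref{holder}, the third part has norm at most
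\begin{equation}\label{delaysum}
\Lambda\sum_{m=0}^N\sqrt{P_m}\,\|\Delta^m\|
\le2\Lambda K\sum_{m=0}^N\sqrt{P_m}\,(1+t-m\theta)^{-\beta}
\le\frac{2\Lambda K\tau}{N+1}\sum_{m=0}^N(1+t-m\theta)^{-\beta}.
\end{equation}
The last step is Chebyshev's sum inequality for a nonincreasing and an increasing sequence. With $j=N-m$ and $\theta\le1$,
\[
\frac{1+t-m\theta}{1+t}\ge\frac{1+j\theta}{1+(N+1)\theta}\ge\frac{1+j}{N+2}.
\]
Also $\sum_{j=0}^N(1+j)^{-\beta}\le(N+1)^\gamma/\gamma$. So \eqref{delaysum} is at most $4\Lambda\tau K(1+t)^{-\beta}/\gamma$, and $\Lambda\tau\le c\gamma^3$.

Finally, \eqref{g} is \eqref{implicit} rewritten with the definition of $J_i$.
\end{proof}

The following contraction is the source of all the robustness.

\begin{lemma}[Contraction of increments]\label{contraction}
Let $0\le s<t\le T$ and $H:=1+t-s$. If $H\le\gamma^2(1+t)/100$, then
\[
\|\bar a(t)-\bar a(s)\|\le K\omega(t,s)\big(1-\gamma H^{-\alpha}/16\big).
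\]
\end{lemma}
\begin{proof}
Put $h=t-s$ and $\kappa_l=1-e^{-\lambda_lh}$. Let $u\in(s,t)$ and $u'\in(-\infty,s)$ be independent, with densities proportional to $e^{\lambda_lu}$ and $e^{\lambda_lu'}$. Write $\mathsf M$ for the mean over $(u,u')$. The definition of $\bar a_l$ gives
\[
\bar a_l(t)-\bar a_l(s)=\kappa_l\,\mathsf M\big[z(u)-z(u')\big].
\]
The same identity for the function $z(u)=u$ shows that $\mathsf M[u-u']=h/\kappa_l$. Moreover $\mathsf M[t-u]\le\min\{h,2^l\}$. Since $u\ge s$,
\[
\omega(u,u')\le(1+t)^{-\beta}\Big[(1+u-u')\Big(1+\frac{t-u}{1+s}\Big)\Big]^\beta.
\]
For fixed $u'$, the first factor in the bracket increases with $u$ and the second decreases. The mean of their product is therefore at most the product of their means. By \eqref{holder}, Jensen's inequality, and $\kappa_l(1+h/\kappa_l)^\beta\le\kappa_l^\gamma H^\beta$,
\begin{equation}\label{onescale}
\|\bar a_l(t)-\bar a_l(s)\|\le K\omega(t,s)\Big(\kappa_l^\gamma+\frac{\min\{H,2^l\}}{1+s}\Big).
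\end{equation}

If $2^l\ge2H$, then $\kappa_l\le1/2$ and $\kappa_l^\gamma\le1-\gamma/2$. So \eqref{W3} gives $\sum_lw_l\kappa_l^\gamma\le1-\gamma H^{-\alpha}/8$. Since $1+s\ge(1+t)/2$, \eqref{W1} gives
\[
\sum_lw_l\frac{\min\{H,2^l\}}{1+s}\le\frac{2H}{1+t}\cdot\frac{3H^{-\alpha}}\gamma\le0.06\,\gamma H^{-\alpha}.
\]
Sum \eqref{onescale} with weights $w_l$ and use $1/8-0.06>1/16$.
\end{proof}

\subsection{Convergence of Algorithm~\ref{alg}}

\begin{theorem}[Fundamental estimate]\label{fund}
For every $T$, we have $D\le2R$ and $K\le400R/\gamma^2$.
\end{theorem}
\begin{proof}
\emph{Step 1: $K\le200D/\gamma^2$.} Take $0\le s<t\le T$, and write $H=1+t-s$ and $\omega=\omega(t,s)$. If $H>\gamma^2(1+t)/100$, then $\omega\ge\gamma^2/100$, so
\[
\|z(t)-z(s)\|\le2D\le(200D/\gamma^2)\,\omega.
\]
Otherwise $s\ge1$ and $1+s\ge(1+t)/2$. By \eqref{g} and (N2),
\[
\|z(t)-z(s)\|\le\|\bar a(t)-\bar a(s)\|+\|\chi(t)-\chi(s)\|+\|\varepsilon(t)\|+\|\varepsilon(s)\|.
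\]
We have $\phi_l(s)\le2\omega\,(2^l/H)^\beta$ and $\alpha\delta\le2c\gamma^3$. Thus \eqref{chi2} and \eqref{W2} give
\[
\|\chi(t)-\chi(s)\|\le32\alpha\delta K\omega H^{-\alpha}/\gamma\le64c\gamma^2K\omega H^{-\alpha}.
\]
Since $(1+t)^{-\beta}=\omega H^{-\beta}\le\omega H^{-\alpha}$, \eqref{eps} gives $\|\varepsilon(t)\|+\|\varepsilon(s)\|\le36c\gamma^2K\omega H^{-\alpha}$. With Lemma~\ref{contraction} and $100c\gamma^2\le\gamma/32$, we obtain
\[
\|z(t)-z(s)\|\le K\omega\big(1-\gamma(1+T)^{-\alpha}/32\big).
\]
Taking the supremum over both cases yields $K\le\max\{K(1-\gamma(1+T)^{-\alpha}/32),\,200D/\gamma^2\}$. As $K$ is finite, the claim follows.

\emph{Step 2: $D\le2R$.} For $t\ge\rho\theta$, \eqref{g} and (N2) give $\|z(t)-z^*\|\le\|a(t)+\varepsilon(t)-z^*\|$. For $t<\rho\theta$, use \eqref{implicit}, the identity $z_i^*=J_i(z_i^*-\eta_iF_i(z^*))$ and (N3). They give the same bound with the extra term $\Lambda D\le2cD(1+t)^{-\alpha}$. In both cases,
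\begin{equation}\label{sup}
\|z(t)-z^*\|\le\|\bar a(t)-z^*\|+\|\chi(t)\|+\|\varepsilon(t)\|+2cD(1+t)^{-\alpha}.
\end{equation}

The weight that $\bar a(t)$ places on negative times, where $z=z^0$, is $\psi(t):=\sum_lw_le^{-\lambda_lt}$. Use \eqref{W3} for a lower bound, and \eqref{W1} with $e^{-\lambda_lt}\le\phi_l(t)$ for an upper bound:
\begin{equation}\label{psi}
(1+t)^{-\alpha}/8\le\psi(t)\le3(1+t)^{-\alpha}/\gamma.
\end{equation}
Hence $\|\bar a(t)-z^*\|\le D-(D-R)(1+t)^{-\alpha}/8$. By \eqref{chi1}, \eqref{W2}, \eqref{eps} and Step 1,
\[
\|\chi(t)\|+\|\varepsilon(t)\|\le(16+12)c\gamma^2K(1+t)^{-\alpha}\le5600cD(1+t)^{-\alpha}.
\]
Since $5602c<1/16$, inequality \eqref{sup} becomes
\[
\|z(t)-z^*\|\le D-(D-2R)(1+t)^{-\alpha}/16.
\]
If $D>2R$, the supremum over $t\le T$ would be less than $D$, a contradiction.
\end{proof}

We state the main theorem in the original unit of time.

\begin{theorem}\label{main}
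Let Assumptions \ref{as1}--\ref{as4} hold, let $z^*\in\cZ^*$, and let $R=|z^0-z^*|_\eta$. The iterates of Algorithm~\ref{alg} have the following properties.
\begin{enumerate}
\item For every $t\ge\rho$, we have $\|z(t)-z^*\|\le2R$, and there is $g(t)\in(A+F)z(t)$ with
\begin{equation}\label{rate}
\Big(\EE\sum_i\eta_i|g_i(t)|^2\Big)^{1/2}\le\frac{2800\,\rho^2R}{\gamma^3(1+\theta t)^\alpha}.
\end{equation}
\item $\EE\dist(z(t),\cZ^*)\to0$.
\item If $\rho=1$, then $z(t)$ converges in mean square to the point of $\cZ^*$ nearest to $z^0$ in $|\cdot|_\eta$.
\end{enumerate}
If the delays $d_{ij}(t)$ are bounded by the integer $\tau$, all three statements hold for every realization, without expectations.
\end{theorem}
\begin{proof}
We work in rescaled time, with $K$ and $D$ bounded by Theorem~\ref{fund}.

1) By \eqref{g}, \eqref{lag}, \eqref{W1} and \eqref{eps},
\[
\|\eta g(t)\|\le\sum_lw_l\|a_l(t)-z(t)\|+\|\varepsilon(t)\|\le7\rho^2K(1+t)^{-\alpha}/\gamma.
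\]
This is \eqref{rate}.

2) The graph of $A+F$ is closed. By compactness, on any bounded set a sufficiently small residual forces $\dist(z,\cZ^*)$ to be small. Part 1 and Markov's inequality therefore give $\dist(z(t),\cZ^*)\to0$ in probability. This distance is bounded in mean square, so its mean tends to zero.

3) Let $z^*$ be the nearest point, and put $y(t)=\|z(t)-z^*\|^2$. For $\rho=1$ we have
\[
a(t)=\bar a(t)=\psi(t)z^0+\int_0^tk(t-u)z(u)\,du,\qquad k:=-\psi'\ge0.
\]
Monotonicity and \eqref{g} give $y(t)\le\langle a(t)+\varepsilon(t)-z^*,z(t)-z^*\rangle$. Use $2\langle z(u)-z^*,z(t)-z^*\rangle\le y(u)+y(t)$ and $\int_0^tk\le1$ to get
\[
y(t)-\int_0^tk(t-u)y(u)\,du\le2\psi(t)\langle z^0-z^*,z(t)-z^*\rangle+4R\|\varepsilon(t)\|.
\]
By the projection inequality, the inner product is at most $R\,\EE\dist(z(t),\cZ^*)$. Part 2, \eqref{psi} and \eqref{eps} then bound the right side above by $o(t^{-\alpha})$. Integrating over $[0,T]$ gives
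\[
\int_0^T\psi(T-u)y(u)\,du\le o(T^{1-\alpha}).
\]
By \eqref{psi}, it follows that $T^{-1}\int_0^Ty\to0$. So for each $\epsilon\in(0,1)$ there are times $u_T\in[(1-\epsilon)T,T]$ with $y(u_T)\to0$. By \eqref{holder}, $\limsup_T\|z(T)-z(u_T)\|\le400R\gamma^{-2}\epsilon^\beta$. Letting $\epsilon\to0$ proves that $y(T)\to0$.

For the last assertion, apply the above to one fixed realization, with $P_m=1$ for $m<\tau$ and $P_m=0$ otherwise.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{opt}
Let $\rho=1$, $\bar L=\max_i\bar L_i>0$ and $N\ge3$. Choose $\alpha=1-1/\ln N$, $\theta=c\gamma^2$ and $\eta_i=c\gamma^3/(\tau\bar L)$. Then, with an absolute constant $C$,
\[
(\EE|g(t)|^2)^{1/2}\le C\,\frac{\tau\bar L\,|z^0-z^*|\,\ln^8N}{t}\qquad(1\le t\le N).
\]
\end{corollary}
\begin{proof}
Insert the parameters in \eqref{rate} and use $(1+\theta t)^{-\alpha}\le e/(\theta t)$ for $1\le t\le N$.
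\end{proof}

The order $1/t$ cannot be improved even for one agent without delays \cite{ParkRyu}. For monotone variational inequalities, a delay of $\tau$ is also known to multiply the optimal number of rounds by $\tau$ \cite{DelayLB}.

\begin{corollary}\label{cons}
Let \eqref{kkt} have a solution $(X^*,Y^*)$, let Assumptions \ref{as1}--\ref{as4} hold, and put $\mathbf f=\mathbf s+\mathbf r$. Then
\[
\EE|VX(t)|=O(t^{-\alpha}),\qquad\EE|\mathbf f(X(t))-\mathbf f(X^*)|=O(t^{-\alpha}).
\]
\end{corollary}
\begin{proof}
Write $g=(g_X,g_Y)$, so that $g_Y=-VX$ and $g_X-V^\top Y\in\partial\mathbf f(X)$. Also $-V^\top Y^*\in\partial\mathbf f(X^*)$ and $VX^*=0$. With Euclidean inner products, the two subgradient inequalities give
\[
\langle Y^*,g_Y\rangle\le\mathbf f(X)-\mathbf f(X^*)\le\langle g_X,X-X^*\rangle+\langle Y,g_Y\rangle.
\]
Apply Cauchy--Schwarz and part 1 of Theorem~\ref{main}.
\end{proof}

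\begin{remark}
Theorem~\ref{fund} and the residual bound use the norm only through (N1)--(N3). Suppose that the delays are bounded, the steps are equal, $A=0$, and $F=I-\cT$ with $\cT$ nonexpansive in the $\ell_q$ norm of $(|z_1|,\dots,|z_n|)$, where $1\le q\le\infty$. Then (N1) and (N2) follow from the triangle inequality, and (N3) follows from the row and column sums of $(L_{ij})$. So the residual $z(t)-\cT z(t)$ is $O(t^{-\alpha})$ in that norm too.
\end{remark}

\section{Divergence without Long Memory}

Both counterexamples rest on one observation.

\begin{lemma}\label{pole}
Let $\Phi(\zeta)$ be a rational function and $M(\zeta)$ a square matrix of rational functions, with $M(1)$ invertible. Suppose that for every $z^0$, the series $U(\zeta)=\sum_k(z^k-z^0)\zeta^k$ satisfies
\begin{equation}\label{gf}
\big(\Phi(\zeta)^{-1}I+M(\zeta)\big)U(\zeta)=-M(1)z^0/(1-\zeta)
\end{equation}
for small $\zeta\ne0$. If the matrix on the left is finite and singular at some $\zeta_0$ with $0<|\zeta_0|<1$, then $\limsup_k|z^k|^{1/k}>1$ for some $z^0$.
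\end{lemma}
\begin{proof}
Otherwise $U$ is holomorphic in the unit disc for every $z^0$, and \eqref{gf} holds at $\zeta_0$. The right side ranges over all vectors, which is impossible for a singular matrix.
\end{proof}

If the recursion is real and linear, the real or imaginary part of such a $z^0$ also produces exponential growth.

\subsection{Linear methods with finite memory}

Let $F=I-\cT$, and let $\hat z^{i,k}$ be the vector that agent $i$ reads for its $(k+1)$-st update. A \emph{linear time-invariant method} has the form
\begin{equation}\label{lti}
z_i^k=z_i^0-\sum_{m=1}^kh_mF_i(\hat z^{i,k-m}),\qquad\Phi(\zeta):=\sum_{m\ge1}h_m\zeta^m,
\end{equation}
with real $h_m$. It has \emph{finite memory} if $\Phi$ is rational, that is, if a fixed finite-dimensional filter implements it. The relaxed update of ARock has $\Phi=\eta\zeta/(1-\zeta)$. Constant momentum and optimistic steps also give rational functions.

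Consider two agents and the following schedules, both with $\rho=1$ and bounded delays.
\begin{itemize}
\item[(S1)] The agents update together and the link has delay one: $\hat z^{1,k}=(z_1^k,z_2^{k-1})$ and $\hat z^{2,k}=(z_1^{k-1},z_2^k)$, with $z^{-1}=z^0$.
\item[(S2)] The agents alternate and there is no delay: $\hat z^{1,k}=(z_1^k,z_2^k)$ and $\hat z^{2,k}=(z_1^{k+1},z_2^k)$.
\end{itemize}

\begin{theorem}\label{finite}
For every finite-memory method \eqref{lti} and each of (S1) and (S2), there are a linear strict contraction $\cT$ of the Euclidean space $\RR^2\times\RR^2$ and a starting point such that the iterates do not converge to the fixed point. If $\Phi$ has a pole at $1$, they can be made to grow exponentially.
\end{theorem}
\begin{proof}
Suppose first that $\Phi$ has no pole at $1$. Take $\cT=0$ and $z^0\ne0$. Then $(1-\zeta)\sum_kz^k\zeta^k=z^0/(1+\Phi(\zeta))$, which does not tend to $0$ as $\zeta\uparrow1$. By Abel's theorem, $z^k\not\to0$.

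Now suppose that $\Phi$ has a pole at $1$, so that $\Phi(1-\xi)^{-1}=\mu\xi+O(\xi^2)$ with $\mu$ real. Identify $\RR^2$ with $\mathbb C$. For complex numbers $s_\pm$ let
\[
F=\begin{pmatrix}f&f'\\f'&f\end{pmatrix},\qquad f=\frac{s_++s_-}2,\quad f'=\frac{s_+-s_-}2.
\]
This matrix is normal with eigenvalues $s_\pm$. If $|1-s_\pm|<1$, then $\cT=I-F$ is a strict contraction and $F$ is invertible. Equation \eqref{gf} holds with
\[
M(\zeta)=\begin{pmatrix}f&f'\zeta^{\nu_1}\\f'\zeta^{\nu_2}&f\end{pmatrix},
\]
where $(\nu_1,\nu_2)=(1,1)$ for (S1) and $(0,-1)$ for (S2). Put $\nu=(\nu_1+\nu_2)/2\ne0$. The matrix in \eqref{gf} is singular at $\zeta=1-\xi$ if $\Phi(\zeta)^{-1}+f+f'\zeta^\nu=0$. For small $\xi$, this holds when we define
\[
s_+:=-\frac{2\Phi(\zeta)^{-1}+s_-(1-\zeta^\nu)}{1+\zeta^\nu}=-\Big(\mu+\frac{\nu s_-}2\Big)\xi+O(\xi^2).
\]
Choose $s_-=1+\frac{\mathrm i}2\operatorname{sign}\nu$ and $\xi=\epsilon e^{\mathrm i\varphi}$. Then
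\[
\re s_+=\epsilon\big(\tfrac{|\nu|}4\sin\varphi-(\mu+\tfrac\nu2)\cos\varphi\big)+O(\epsilon^2),\qquad|s_+|=O(\epsilon).
\]
Fix $\varphi<\pi/2$ so close to $\pi/2$ that the coefficient of $\epsilon$ is positive. For small $\epsilon>0$ we get $|1-s_+|<1$ and $|\zeta|^2=1-2\epsilon\cos\varphi+\epsilon^2<1$. Lemma~\ref{pole} applies.
\end{proof}

Schedule (S2) shows that no constant step makes the cyclic method of \cite{CWY} converge for all nonexpansive maps. Schedule (S1) also covers ARock with independent uniform activations, when the active agent reads its own block fresh and the other block one step late. The expected iterates then follow (S1) with $\Phi=(\eta/2)\zeta/(1-\zeta)$.

\subsection{The asynchronous PG-EXTRA algorithm}

The special structure of consensus problems does not rescue the algorithm of \cite{WYLYS}. Take $p=1$ and a path of $n$ agents with mixing weight $1/4$ on each edge, so that $v_e=v:=8^{-1/2}$ in that paper. Let all $s_j$ and $r_j$ vanish, except that $r_1$ is the indicator function of $\{0\}$. Start with $x_1=0$, which then never changes. Let $y_j$ belong to the edge $(j,j+1)$.

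Agents are activated independently and uniformly. The active agent $j$ reads $x_{j+1}$ with a delay of $\tau_0$ activations and all other variables without delay. Values at negative times equal the starting values. With relaxation parameter $\eta$, Algorithm 2 of \cite{WYLYS} becomes
\begin{align*}
x_j^{k+1}&=x_j^k+\eta\big[2v^2(x_{j+1}^{k-\tau_0}-x_j^k)+2v^2(x_{j-1}^k-x_j^k)-v(y_j^k-y_{j-1}^k)\big]&&(j\ge2),\\
y_j^{k+1}&=y_j^k+\eta v(x_j^k-x_{j+1}^{k-\tau_0})&&(j<n).
\end{align*}
For $j=n$, the first term in the bracket and $y_n$ are omitted.

\begin{theorem}\label{extra}
Fix $\eta>0$ and $\tau_0$ with $\eta\tau_0>\pi^2/2$. For all large $n$, there is a starting point for which $\limsup_k|\EE(X^k,Y^k)|^{1/k}>1$.
\end{theorem}
\begin{proof}
The expected iterates satisfy \eqref{gf} with $\Phi=(\eta/n)\zeta/(1-\zeta)$. The matrix $M(1)$ is invertible, since a stationary point has all $x_j=x_1=0$ and then all $y_j=0$. Put
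\[
\sigma=\Phi(\zeta)^{-1},\qquad\text{so that}\quad\zeta^{-1}=1+\eta\sigma/n,\qquad E=\zeta^{\tau_0}=e^{-2\vartheta},\quad\vartheta=\tfrac{\tau_0}2\log(1+\eta\sigma/n).
\]
By Lemma~\ref{pole}, it suffices to find a null vector of $\sigma I+M(\zeta)$ with $\re\sigma>0$.

A null vector has $y_j=v(x_j-Ex_{j+1})/\sigma$. Eliminating $y$ leaves
\[
Ex_{j+1}-(1+E+\kappa)x_j+x_{j-1}=0\quad(2\le j\le n),\qquad\kappa:=\frac{\sigma\,(\sigma+2v^2(1-E))}{v^2(1+2\sigma)},
\]
with $x_1=0$ and the convention $Ex_{n+1}=x_n$. The vector $x_j=e^{\vartheta j}\sinh((j-1)\xi)$ solves this system if
\begin{equation}\label{disp}
\cosh\xi=\cosh\vartheta+\tfrac12\kappa e^\vartheta,\qquad\coth(n\xi)=\frac{\cosh\xi-e^{-\vartheta}}{\sinh\xi}.
\end{equation}

Let $n\sigma$ range over a small fixed disc around $\mathrm i\pi v/2$. All error terms below are uniform on this disc. We have $\vartheta=\eta\tau_0\sigma/(2n)+O(n^{-4})$. The first equation in \eqref{disp} has a holomorphic solution
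\begin{equation}\label{xi}
\xi=\frac\sigma v\Big(1+\frac{v^2\eta\tau_0}n-\sigma+O(n^{-2})\Big).
\end{equation}
The second equation then reads
\[
\coth(n\xi)=\frac\xi2+\frac{\eta\tau_0v}{2n}+O(n^{-2}).
\]
As $n\to\infty$, the right side tends to zero. The left side approaches $\coth(n\sigma/v)$, which has a simple zero at the center of the disc. By Hurwitz's theorem, a solution exists for all large $n$. Since $\coth(\mathrm i\pi/2+u)=u+O(u^3)$, this solution satisfies
\[
(n-\tfrac12)\xi=\frac{\mathrm i\pi}2+\frac{\eta\tau_0v}{2n}+O(n^{-2}).
\]
Thus $\xi=\mathrm i\pi/(2n)+O(n^{-2})$, so $x\ne0$, and $\re\xi=\eta\tau_0v/(2n^2)+O(n^{-3})$. Inverting \eqref{xi} gives
\[
\re\sigma=v\re\xi+v^2\re(\xi^2)+O(n^{-3})=\frac{v^2}{2n^2}\Big(\eta\tau_0-\frac{\pi^2}2\Big)+O(n^{-3}),
\]
which is positive for large $n$.
\end{proof}

For uniform activations, the relaxation condition in \cite{WYLYS} is $\eta<1/(\kappa_G+2\tau_0\sqrt{\kappa_G/n})$, where $\kappa_G=(1+\|V\|_2)/(1-\|V\|_2)$. Here $\|V\|_2^2\le1/2$, so $\kappa_G<6$. The choice $\eta=1/10$, $\tau_0=50$ therefore meets, for large $n$, every hypothesis of that paper except the independence of agents and delays. Under independence, its fundamental inequality keeps the iterates bounded in mean square. Theorem~\ref{extra} shows that without independence even their mean is unbounded.

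\section{Conclusions}

The independence assumption in asynchronous fixed-point and primal-dual methods is a real restriction, and no fixed finite linear filter removes it. A power-law average of each agent's own past does remove it. It gives convergence for all problems \eqref{inclusion} satisfying Assumption~\ref{as1} under partial asynchrony, and a nearly optimal last-iterate rate when the update intervals are equal.

The parameters require upper bounds on $\rho$ and $\tau$, the constants are far from practical, and we report no experiments. The proved exponent is very small for large $\rho$, and we do not know the best one. For $\rho>1$ we prove convergence to the solution set, which gives convergence to a point only when the solution is unique. We also do not obtain a linear rate under strong monotonicity.

\end{document}
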